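\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{Thm}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\newtheorem{Maincorollary}[Maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Primes}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\oh}{\mathrm{o}}
\newcommand{\Dinf}{\mathcal{D}^{(\infty)}}
\newcommand{\Ecpt}{\mathcal{E}_{\mathrm{c.pt.}}}
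\newcommand{\Ecptinf}{\mathcal{E}_{\mathrm{c.pt.}}^{(\infty)}}
\newcommand{\Epol}{\mathcal{E}_{\mathrm{pol}}}
\newcommand{\Ebd}{\mathcal{E}_{\partial}}
\newcommand{\Ch}{\mathcal{C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short proof of the generalized K\'atai orthogonality criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bergelson, Ku\l aga-Przymus, Lema\'nczyk and Richter extended K\'atai's
orthogonality criterion to three classes of sets defined by multiplicative
functions. Their theorem contains the following statement.
\begin{Thm}
If $a\colon\N\to\C$ is bounded and
$\sum_{n\leq x}a(pn)\overline{a(qn)}=\oh(x)$ whenever $p\neq q$ are primes,
then
\[
\sum_{n\leq x,\ f(n)=z}a(n)=\oh(x)
\]
for every multiplicative function $f$ and every $z\in\C$.
\end{Thm}
\noindent
We prove the full theorem, for all three classes, by adding one pigeonhole
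step to K\'atai's argument. The proof is self-contained and uses nothing about
the mean values or the value distribution of multiplicative functions. It also
removes the hypotheses on $f$ from one of the classes and gives a uniform
estimate.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

Throughout, a \emph{multiplicative function} is a map $f\colon\N\to\C$, not
necessarily bounded, with $f(1)=1$ and $f(mn)=f(m)f(n)$ for coprime $m,n$.
We write $e(t)=e^{2\pi it}$. The subject begins with a theorem of Daboussi.

\begin{Theorem}[Daboussi, see \cite{DD}]
If $f$ is multiplicative, $|f|\leq1$ and $\alpha$ is irrational, then
$\sum_{n\leq x}f(n)e(\alpha n)=\oh(x)$.
\end{Theorem}

K\'atai found a proof that uses only one property of the sequence
$e(\alpha n)$.

\begin{Theorem}[K\'atai's orthogonality criterion, see \cite{Katai,BSZ}]
Suppose that $a\colon\N\to\C$ is bounded and that
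\begin{equation}\label{eq:K}
\sum_{n\leq x}a(pn)\overline{a(qn)}=\oh(x)
\end{equation}
whenever $p\neq q$ are primes. Then $\sum_{n\leq x}f(n)a(n)=\oh(x)$ for each
multiplicative $f$ with $|f|\leq1$.
\end{Theorem}

Bergelson, Ku\l aga-Przymus, Lema\'nczyk and Richter \cite{BKLR} showed that
\eqref{eq:K} also forces cancellation on many sets of the form
\[
E(f,K):=\{n\in\N: f(n)\in K\}.
\]
They considered the following classes.

\begin{Definition}[see {\cite[Definition 1.3]{BKLR}}]\
\begin{itemize}
\item
$\Dinf$ consists of the finite intersections of level sets $E(f_i,\{z_i\})$,
with $f_i$ multiplicative and $z_i\in\C$.
\item
$\Ecpt$ consists of the sets $E(f,K)$ in which $K\subset\C$ is arbitrary and
the multiplicative function $f$ has a \emph{concentration point}. This is a
value $z$ such that the reciprocals of the primes $p$ with $f(p)=z$ have
infinite sum.
\item
Call $K\subset\C$ \emph{elementary} if it is a finite union of \emph{polar
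rectangles} $\{re(\varphi):r\in I,\ \varphi\in J\}$, where $I,J\subset\R$ are
intervals.\footnote{Intervals may contain or omit their endpoints, may be
unbounded, and may consist of one point.}
$\Epol$ consists of the sets $E(f,K)$ in which $K$ is elementary, $f$ is
multiplicative, $|f|\leq1$, and the mean value of $|f|$ is not zero.
\end{itemize}
\end{Definition}

\begin{Example}[cf.\ {\cite[Example 1.4]{BKLR}}]
The squarefree numbers form a set in $\Dinf$. If $\Omega(n)$ counts prime
factors with multiplicity, then $\{n:e(\alpha\Omega(n))\in K\}$ is in $\Ecpt$
for all $\alpha\in\R$ and $K\subset\C$. The abundant numbers form a set in
$\Epol$, defined by the inequality $n/\sigma(n)<1/2$.
\end{Example}

Our purpose is to give a simple proof of the main theorem of \cite{BKLR}.

\begin{Maintheorem}[{\cite[Theorem A]{BKLR}}]\label{thm:A}
Suppose that $a\colon\N\to\C$ is bounded and that \eqref{eq:K} holds whenever
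$p\neq q$ are primes. Then every $E\in\Dinf\cup\Ecpt\cup\Epol$ satisfies
\begin{equation}\label{eq:goal}
\sum_{n\leq x}\1_E(n)a(n)=\oh(x).
\end{equation}
\end{Maintheorem}

K\'atai's argument applies to a set $E$ when the sets $\{m:pm\in E\}$ nearly
coincide for many primes $p$. In \cite{BKLR} this is arranged by choosing
primes for which the values $f(p)$ are equal or close. One must then show that
a concentration point is available, or else that $f(n)$ is seldom near the
boundary of $K$. That step takes seven auxiliary lemmas. It relies on Ruzsa's
theorem on level sets \cite{Ruzsa}, on Wirsing's mean value theorem, on the
Erd\H os--Wintner theorem, and on a limit theorem for additive functions
modulo~$1$ (see \cite[Theorems 6.4, 5.1 and 8.9]{Elliott} for the last three).
Other variants of K\'atai's criterion have appeared since, for instance for
finitely generated multiplicative actions \cite[Section 2.2]{Char}, but we know
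of no other proof of Theorem~\ref{thm:A}.

We avoid that step altogether. Take $E=\{n:|f(n)|<t\}$ as a model. Apart from
multiples of $p$, the set $\{m:pm\in E\}$ is
\[
A_p=\{m:|f(p)|\,|f(m)|<t\}.
\]
The sets $A_p$ are nested, and \emph{two nested finite sets of nearly the same
size are nearly equal}. So we group the primes by the size of $A_p\cap[1,N]$,
rather than by the value $f(p)$. A bounded number of groups suffices, however
the values of $f$ are distributed. The groups change with $N$, but K\'atai's
argument is not affected by this.

The ingredients are classical. The use of Tur\'an's variance estimate
\cite{Turan} followed by the Cauchy--Schwarz inequality is K\'atai's
\cite{Katai}, and we split the primes into dyadic ranges as in \cite{Tao} and
\cite[Section 3.6]{BKLR}. Sorting nested sets by size is the device behind the
Glivenko--Cantelli theorem, and is the simplest case of Dudley's covering bound
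for Vapnik--Chervonenkis classes \cite{Dudley}. The contribution of this note
is to combine the two. None of the results quoted above is assumed in the
proof of Theorem~\ref{thm:A}; the only fact we need about the distribution of
primes is that $\sum_p1/p=\infty$.

The proof gives \eqref{eq:goal} for $E(f,K)$ with $K$ elementary and $f$ an
arbitrary multiplicative function, so both restrictions on $f$ in $\Epol$ are
unnecessary. It also allows the set $E$ to vary with $x$. Here is a
consequence for additive functions.\footnote{A function $g\colon\N\to\R$ is
\emph{additive} if $g(mn)=g(m)+g(n)$ for coprime $m,n$.}

\begin{Maincorollary}\label{cor:B}
Let $(y_n)$ be a real sequence such that $(y_{pn}-y_{qn})_{n\in\N}$ is
uniformly distributed mod~$1$ whenever $p\neq q$ are primes. Let
$J\subset[0,1)$ be an interval of length $\ell$. Then
\[
\big|\{n\leq x: g(n)\in I,\ y_n\in J+\Z\}\big|
=\ell\,\big|\{n\leq x:g(n)\in I\}\big|+\oh(x),
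\]
uniformly over all additive functions $g\colon\N\to\R$ and all intervals
$I\subset\R$.
\end{Maincorollary}

By Weyl's theorem, $y_n$ may be any real polynomial in $n$ with an irrational
coefficient other than the constant term.

\paragraph{Structure of the paper:}
Section~\ref{sec:prelim} contains Tur\'an's estimate. Theorem~\ref{thm:A} is
proved in Subsections~\ref{sec:def}--\ref{sec:proof-groups}.
Subsection~\ref{sec:wider} recovers the more general form of it given in
\cite[Theorem 3.7]{BKLR}. Corollary~\ref{cor:B} is proved in
Section~\ref{sec:ud}.

\section{Preliminaries}\label{sec:prelim}

The set of primes is denoted by $\Primes$. The letters $p,q$ stand for primes,
and $m,n$ for positive integers.

\begin{Lemma}[cf.\ \cite{Turan}]\label{lem:turan}
Fix a finite set $S\subset\Primes$. Put $L=\sum_{p\in S}1/p$ and
$w(n)=\sum_{p\in S}\1_{p\mid n}$. Then
\[
\sum_{n\leq x}|w(n)-L|\leq x\sqrt L+\oh(x).
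\]
\end{Lemma}

\begin{proof}
The function $w-L$ is the sum over $p\in S$ of the periodic functions
$\1_{p\mid n}-1/p$. The product of two different summands has mean value $0$,
and the square of a summand has mean value $1/p-1/p^2$. Hence $(w-L)^2$ has
mean value at most $L$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Extending K\'atai's criterion by means of chains}\label{sec:main}

We place the three classes in a single framework, and then run K\'atai's
argument once.

\subsection{Definition of $\Ch(P)$}\label{sec:def}

Let $P\subset\Primes$. A family $(A_p)_{p\in P}$ of subsets of $\N$ is a
\emph{chain} if for all $p,q\in P$ we have $A_p\subset A_q$ or $A_q\subset A_p$
(equality is allowed).

\begin{Definition}
A set $E\subset\N$ belongs to $\Ch^{(d)}(P)$ if there are chains
$(A_p^1)_{p\in P},\ldots,(A_p^d)_{p\in P}$ and a map
$\Phi\colon\{0,1\}^d\to\{0,1\}$ such that the functions
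\begin{equation}\label{eq:Fp}
F_p(m):=\Phi\big(\1_{A_p^1}(m),\ldots,\1_{A_p^d}(m)\big)
\end{equation}
satisfy
\begin{equation}\label{eq:dilate}
\1_E(pm)=F_p(m)\qquad\text{whenever $p\in P$ and $p\nmid m$.}
\end{equation}
We put $\Ch(P):=\bigcup_{d\geq1}\Ch^{(d)}(P)$.
\end{Definition}

The class $\Ch(P)$ is an algebra of sets: to form a union, an intersection or
a complement, list all the chains involved and combine the maps $\Phi$
accordingly.

\begin{Proposition}\label{prop:classes}
Let $f$ be any multiplicative function.
\begin{itemize}
\item[\textup{(a)}]
If $f$ is constant on $P\subset\Primes$, then $E(f,K)\in\Ch(P)$ for every
$K\subset\C$.
\item[\textup{(b)}]
If $K$ is elementary, then $E(f,K)\in\Ch(\Primes)$.
\end{itemize}
\end{Proposition}

This is verified in Subsection~\ref{sec:proof-classes}.

\subsection{A generalization of Theorem~\ref{thm:A}}\label{sec:general}

\begin{Theorem}\label{thm:general}
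Let $P\subset\Primes$ satisfy $\sum_{p\in P}1/p=\infty$. Suppose that
$a\colon\N\to\C$ is bounded and that \eqref{eq:K} holds for all distinct
$p,q\in P$. Then, for each $d\in\N$,
\[
\sup_{E\in\Ch^{(d)}(P)}\Big|\sum_{n\leq x}\1_E(n)a(n)\Big|=\oh(x).
\]
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:general}, it is enough to show that $E\in\Ch(P)$ for some
$P$ with $\sum_{p\in P}1/p=\infty$. For $\Ecpt$ this is
Proposition~\ref{prop:classes}(a), and for $\Epol$ it is
Proposition~\ref{prop:classes}(b). A single point is an elementary set, so
part (b) also puts every level set in the algebra $\Ch(\Primes)$. Hence
$\Dinf\subset\Ch(\Primes)$.
\end{proof}

The pigeonhole step in the proof of Theorem~\ref{thm:general} is the next
proposition, which is proved in Subsection~\ref{sec:proof-groups}.

\begin{Proposition}\label{prop:groups}
Let the functions $F_p$, $p\in P$, be built from $d$ chains as in
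\eqref{eq:Fp}. For every $M\in\N$ and every real $N>0$, one can partition $P$
into at most $(M+1)^d$ groups so that any $p,q$ in the same group satisfy
\[
\big|\{m\leq N:F_p(m)\neq F_q(m)\}\big|\leq \frac{dN}{M}.
\]
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume $|a|\leq1$. Fix $M\in\N$ and a finite non-empty set $S\subset P$,
and let $L$ and $w$ be as in Lemma~\ref{lem:turan}. Since $S$ is finite,
\eqref{eq:K} gives
\[
R(x):=\sum_{\substack{p,q\in S\\ p\neq q}}
\Big|\sum_{m\leq x/\max(p,q)}a(pm)\overline{a(qm)}\Big|=\oh(x).
\]
Let $E\in\Ch^{(d)}(P)$, with functions $F_p$ as in \eqref{eq:Fp} and
\eqref{eq:dilate}. No error term below depends on $E$.

\smallskip
\emph{Step 1: extracting a prime factor.}
We have
\[
\sum_{n\leq x}w(n)\1_E(n)a(n)=\sum_{p\in S}\sum_{m\leq x/p}\1_E(pm)a(pm).
\]
At most $\sum_p x/p^2\leq x$ terms on the right have $p\mid m$. So
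\eqref{eq:dilate} and Lemma~\ref{lem:turan} give
\begin{equation}\label{eq:step1}
L\,\Big|\sum_{n\leq x}\1_E(n)a(n)\Big|
\leq\Big|\sum_{p\in S}\sum_{m\leq x/p}F_p(m)a(pm)\Big|+x+x\sqrt L+\oh(x).
\end{equation}

\emph{Step 2: grouping the primes.}
For $k\geq1$ put $S_k=S\cap[2^k,2^{k+1})$ and $N_k=x/2^k$, so that
$x/p\leq N_k\leq 2x/p$ for $p\in S_k$. Proposition~\ref{prop:groups} with
$N=N_k$ splits $S_k$ into at most $(M+1)^d$ non-empty groups. For each group
$Q$, let $F_Q$ be any one of the functions $F_q$, $q\in Q$. If $p\in Q$, then
replacing $F_p$ by $F_Q$ changes the sum over $m$ in \eqref{eq:step1} by at
most $dN_k/M\leq 2dx/(Mp)$. Therefore
\begin{equation}\label{eq:step2}
\Big|\sum_{p\in S}\sum_{m\leq x/p}F_p(m)a(pm)\Big|
\leq\frac{2dLx}{M}+\sum_Q|B_Q|,
\end{equation}
where $Q$ runs over the groups of all the sets $S_k$ and, for $Q\subset S_k$,
\[
B_Q:=\sum_{m\leq N_k}F_Q(m)\sum_{\substack{p\in Q\\ pm\leq x}}a(pm).
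\]

\emph{Step 3: the Cauchy--Schwarz inequality.}
A group $Q\subset S_k$ has at most $2^k$ elements, so $|Q|N_k\leq x$. Expanding
the square and separating the terms with $p=q$, we find
\[
|B_Q|^2
\leq N_k\sum_{m\leq N_k}\Big|\sum_{\substack{p\in Q\\ pm\leq x}}a(pm)\Big|^2
\leq N_k\big(|Q|N_k+R(x)\big)
\leq 2^{-k}\big(x+R(x)\big)^2.
\]
Since $\sum_{k\geq1}2^{-k/2}<3$, it follows that
$\sum_Q|B_Q|\leq3(M+1)^d(x+R(x))$. Together with \eqref{eq:step1} and
\eqref{eq:step2}, this yields
\[
\limsup_{x\to\infty}\ \sup_{E\in\Ch^{(d)}(P)}
\frac1x\Big|\sum_{n\leq x}\1_E(n)a(n)\Big|
\leq\frac{2d}{M}+\frac{3(M+1)^d+1}{L}+\frac1{\sqrt L}.
\]
Let $S$ increase to $P$, so that $L\to\infty$, and then let $M\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:classes}}\label{sec:proof-classes}

\begin{proof}
(a) If $f(p)=z$ for all $p\in P$, use the constant chain
$A_p=\{m:zf(m)\in K\}$.

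(b) At each prime power $n$ choose $\theta(n)\in[0,1)$ with
$f(n)=|f(n)|e(\theta(n))$. Extend $\theta$ to a map $\N\to[0,1)$ that is
additive modulo~$1$. Then $f(n)=|f(n)|e(\theta(n))$ for all $n$, and for
$p\nmid m$ we have
\[
|f(pm)|=|f(p)|\,|f(m)|,\qquad \theta(pm)\equiv\theta(p)+\theta(m)\pmod 1.
\]
For fixed $t\in\R$, the sets
\[
\{m:|f(p)|\,|f(m)|<t\}\qquad\text{and}\qquad\{m:\theta(p)+\theta(m)<t\}
\]
shrink as $|f(p)|$ and $\theta(p)$, respectively, increase. So each of these
two families is a chain, and the same is true with $\leq t$ in place of $<t$.

Membership in a finite union of intervals is a Boolean combination of
conditions $<t$ and $\leq t$. Hence, for any intervals $I$ and $J$, both
\[
\{n:|f(n)|\in I\}\qquad\text{and}\qquad\{n:\theta(n)\in J+\Z\}
\]
belong to $\Ch(\Primes)$. For the second set, note that when $p\nmid m$ it
contains $pm$ if and only if $\theta(p)+\theta(m)$ lies in $(J+\Z)\cap[0,2)$,
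which is a finite union of intervals.

With $I=\{0\}$, the first set is $E(f,\{0\})$. With $I\subset(0,\infty)$, the
intersection of the two sets is $E(f,K)$ for the polar rectangle
$K=\{re(\varphi):r\in I,\ \varphi\in J\}$. Every elementary set is a finite
union of such rectangles and possibly $\{0\}$, because negative radii can be
removed by writing $re(\varphi)=(-r)e(\varphi+\frac12)$. As $\Ch(\Primes)$ is
an algebra, (b) follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:groups}}\label{sec:proof-groups}

\begin{proof}
Group the primes $p\in P$ according to the vector
\[
\Big(\Big\lfloor\frac MN\,\big|A_p^i\cap[1,N]\big|\Big\rfloor\Big)_{1\leq i\leq d}
\in\{0,1,\ldots,M\}^d.
\]
Let $p,q$ be in the same group. For each $i$, the sizes of $A_p^i\cap[1,N]$ and
$A_q^i\cap[1,N]$ differ by less than $N/M$. One of these sets contains the
other, so their symmetric difference has fewer than $N/M$ elements. If
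$m\leq N$ lies in none of the $d$ symmetric differences, then $F_p(m)=F_q(m)$.
\end{proof}

The proof of Theorem~\ref{thm:A} is now complete.

\subsection{The classes $\Ecptinf$ and $\Ebd$}\label{sec:wider}

In \cite[Theorem 3.7]{BKLR} the conclusion \eqref{eq:goal} is obtained for two
further classes. The class $\Ecptinf$ consists of the sets in (a) below, and
every set in the class $\Ebd$ satisfies (b).

\begin{Corollary}
Let $a$ be as in Theorem~\ref{thm:A}. Then \eqref{eq:goal} holds for
$E=E(f,K)$ in each of the following cases.
\begin{itemize}
\item[\textup{(a)}]
The map $f\colon\N\to\C^r$ has multiplicative coordinates and is constant on a
set $P\subset\Primes$ with $\sum_{p\in P}1/p=\infty$, and $K\subset\C^r$ is
arbitrary.
\item[\textup{(b)}]
The function $f\colon\N\to\C$ is multiplicative, $|f|\leq1$, and for each
$\varepsilon>0$ there is a continuous $G\colon\C\to[0,1]$ that equals $1$ on
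the boundary of $K\setminus\{0\}$ and satisfies
\[
\limsup_{x\to\infty}\frac1x\sum_{n\leq x,\ f(n)\neq0}G(f(n))\leq\varepsilon.
\]
\end{itemize}
\end{Corollary}

\begin{proof}
(a) The constant chain used for Proposition~\ref{prop:classes}(a), with
coordinatewise multiplication, shows that $E\in\Ch(P)$. Apply
Theorem~\ref{thm:general}.

(b) Take $\varepsilon$ and $G$ as in the statement. Choose $\delta>0$ so that
$|G(z)-G(z')|\leq\frac12$ for all $z,z'$ in the closed unit disc $D$ with
$|z-z'|\leq\delta$. Partition $D\setminus\{0\}$ into finitely many polar
rectangles of diameter at most $\delta$. Let $K'\subset K$ be the union of
$K\cap\{0\}$ and those rectangles that are contained in $K$.

If $z\in D\cap(K\setminus K')$, then $z\neq0$ and the rectangle containing $z$
has a point $z'\notin K$. The segment from $z$ to $z'$ lies in $D$ and meets
the boundary of $K\setminus\{0\}$, so $G(z)\geq\frac12$. Hence
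$E(f,K)\setminus E(f,K')$ has upper density at most $2\varepsilon$. By
Proposition~\ref{prop:classes}(b) and Theorem~\ref{thm:general}, the set
$E(f,K')$ satisfies \eqref{eq:goal}. Since $a$ is bounded and $\varepsilon$ is
arbitrary, so does $E(f,K)$.
\end{proof}

\section{An application to uniform distribution}\label{sec:ud}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Write $I=H_1\cap H_2$, where each $H_i$ is a half-line or $\R$. For each $i$,
the sets $\{m:g(p)+g(m)\in H_i\}$, $p\in\Primes$, form a chain. So
$E=\{n:g(n)\in I\}$ belongs to $\Ch^{(2)}(\Primes)$.

For every integer $h\neq0$, the sequence $a(n)=e(hy_n)$ satisfies \eqref{eq:K},
by the hypothesis on $(y_n)$. Theorem~\ref{thm:general} therefore gives, for
each trigonometric polynomial $T$,
\[
\sum_{n\leq x}\1_E(n)T(y_n)=\big|E\cap[1,x]\big|\int_0^1T(t)\,dt+\oh(x),
\]
uniformly in $g$ and $I$. Given $\varepsilon>0$, apply this to real
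trigonometric polynomials $T_-\leq\1_{J+\Z}\leq T_+$ whose integrals over
$[0,1]$ are within $\varepsilon$ of $\ell$. Letting $\varepsilon\to0$ proves the
corollary.
\end{proof}

\end{document}
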